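\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\allowdisplaybreaks[1]
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\KK{\mathbb{K}}
\def\Aff{\mathbb{A}}
\def\OO{\mathcal{O}}
\def\cc{\mathfrak{c}}
\def\pp{\mathfrak{p}}
\def\ii{\mathbf{i}}
\def\dsm{\mathrm{dsm}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ct}{CT}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}

\title[Determinant Formulas for Symmetric Matchings]{Determinant Formulas for All Symmetry Classes\\ of Matchings with Bounded Crossing Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xin's determinant for oscillating tableaux of bounded height $d$ and
arbitrary shape counts the $(d+1)$-noncrossing matchings with one mirror
symmetry. We extend it to every group of symmetries of a polygon, and
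from matchings to multigraphs with prescribed degrees. Each generating
function is an explicit product of determinants. The main step shows
that the rotation-invariant $(d+1)$-noncrossing graphs form a basis of a
ring of invariants. We also count rotation-invariant matchings by
diameters, and find the limit law of the crossing number under dihedral
symmetry.
\end{abstract}

\maketitle

\section{Introduction}

Draw a matching on $[N]=\{1,\dots,N\}$ as a set of chords of a regular
$N$-gon. It is \emph{$(d+1)$-noncrossing} if no $d+1$ of its chords cross
pairwise. Let $I_k=[w^k]\exp(t(w+w^{-1}))$. Let $T_m(t)$ be the
exponential generating function for standard Young tableaux of height at
most $m$, with $T_{-1}=0$. Gessel \cite{Gessel} showed that
\[
T_{2m}(t)=\det(I_{i-j}+I_{i+j-1})_m,\qquad
T_{2m+1}(t)=e^t\det(I_{i-j}-I_{i+j})_m,
\]
where the subscript $m$ stands for $1\le i,j\le m$. Oscillating tableaux
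of bounded height and arbitrary shape, that is, walks in a Weyl chamber
with a free end point, have a similar formula.

\begin{thm}[Xin \cite{Xin}]\label{t-Xin}
The coefficient of $t^n/n!$ in
\[
G_d(t)=\det(I_{i-j}+I_{i-j-1})_d
\]
is the number of oscillating tableaux of length $n$, height at most $d$,
and any shape. Equivalently, it is the number of $(d+1)$-noncrossing
matchings on $[2n]$ fixed by the reflection $i\mapsto 2n+1-i$.
\end{thm}

What becomes of this formula when there are several mirrors? A group of
symmetries of the polygon is either a group $C_r$ of $r$ rotations, or a
group $D_r$ of $r$ rotations and $r$ reflections. The mirrors of $D_r$ cut
the polygon into $2r$ sectors. If a sector has $\epsilon\in\{0,1,2\}$
vertices on its two sides and $n$ other vertices, then
$N=r(2n+\epsilon)$. Let $\dsm^\epsilon_n(r,d)$ be the number of
$D_r$-invariant $(d+1)$-noncrossing matchings in this situation. Sort
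$1,\dots,d$ by residues modulo $r$, and put
\begin{gather*}
a=\#\{i\in[d]: i\equiv0\},\qquad b=\#\{i\in[d]: i\equiv r/2\},\\
m_j=\#\{i\in[d]: i\equiv\pm j\}\qquad(0<j<r/2),
\end{gather*}
with $b=0$ for odd $r$. Our main result covers every dihedral group.

\begin{thm}\label{t-main}
For all $r,d\ge1$,
\begin{align}
\sum_{n\ge0}\dsm^0_n(r,d)\frac{t^n}{n!}
 &=G_a(t)\,T_b(t)^2\prod_{0<j<r/2}T_{m_j}(2t),\label{e-main0}\\
\sum_{n\ge0}\dsm^1_n(r,d)\frac{t^n}{n!}
 &=G_a(t)\,T_{b-1}(t)T_{b+1}(t)\prod_{0<j<r/2}T_{m_j}(2t),\label{e-main1}\\
\sum_{n\ge0}\dsm^2_n(r,d)\frac{t^n}{n!}
 &=e^{-t}T_{a-1}(t)T_{a+2}(t)\,T_b(t)^2\prod_{0<j<r/2}T_{m_j}(2t).\label{e-main2}
\end{align}
Here $G_a(t)=e^{-t}T_a(t)T_{a+1}(t)$.
\end{thm}

Theorem \ref{t-Xin} is the case $r=1$ of \eqref{e-main0}. In Section 2 we
state a more general form, Theorem \ref{t-graphs}, in which the vertices
have arbitrary degrees. We then discuss earlier work and give
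applications, including a limit law.

Section 3 contains the main step, a basis theorem for the invariants of a
centralizer in the symplectic group (Theorem \ref{t-basis}). Its proof
removes one prime $p$ from $r$ at a time: we take norms in characteristic
$p$, lift to characteristic $0$, and compare initial ideals.

In Section 4 we obtain Theorem \ref{t-main} as the trace of a reflection
on this basis. The same method puts a parameter into Xin's determinant.

\begin{thm}\label{t-diam}
Let $r$ be even. Give a $C_r$-invariant $(d+1)$-noncrossing matching on
$[rs]$ with $k$ orbits of diameters the weight $\gamma^kt^s/s!$. The sum
of all these weights is
\[
\det(I_{i-j}+\gamma I_{i-j-1})_{a+b}\prod_{0<l<r/2}\det(I_{i-j})_{m_l}.
\]
\end{thm}

\section{Notation, earlier work, and applications}

\subsection{Notation}
A \emph{graph} is a multiset of chords of the polygon, whose vertices we
label by $\ZZ/N$. There are no loops, and chords with a common end point
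do not cross. We fix $d$, and call a graph \emph{admissible} if it is
$(d+1)$-noncrossing. Products over $j$ range over $0<j<r/2$.

For an alphabet $Z$, define the sums of Schur functions
\[
L_m(Z)=\sum_{\ell(\lambda)\le m}s_\lambda(Z),\quad
Q_m(Z)=\sum_{\ell(\lambda)\le m}s_\lambda(Z)^2,\quad
P_m(Z)=\sum_{\substack{\ell(\lambda)\le 2m\\ \text{columns even}}}s_\lambda(Z),
\]
with $L_{-1}=0$. Put
$f_Z(w)=\sum_{k\in\ZZ}c_kw^k=\prod_{z\in Z}(1-zw)^{-1}(1-z/w)^{-1}$.
The following formulas are classical \cite{Gessel,Stembridge}:
\begin{equation}\label{e-classical}
\begin{gathered}
Q_m=\det(c_{i-j})_m,\qquad L_{2m}=\det(c_{i-j}+c_{i+j-1})_m,\\
P_m=L_{2m+1}/L_1=\det(c_{i-j}-c_{i+j})_m.
\end{gathered}
\end{equation}
By the branching rule,
$P_m(Z,z)=\sum_{\ell(\lambda)\le2m}z^{o(\lambda)}s_\lambda(Z)$, where
$o(\lambda)$ counts odd columns. So one letter may be given a numerical
value, and $P_m(Z,1)=L_{2m}(Z)$.

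Let $\ii=\sqrt{-1}$. For $x=(x_1,\dots,x_n)$, let $\tilde x$ be the
alphabet of the $2n$ letters $\pm\ii\sqrt{x_l}$.

\begin{thm}\label{t-graphs}
\emph{(i)} Let $N=rs$ and $Z=(z_1,\dots,z_s)$. The sum of
$\prod_{i=1}^sz_i^{\deg i}$ over all $C_r$-invariant admissible graphs is
\begin{equation}\label{e-cyclic}
P_a(Z)\,L_{2b}(Z)\prod_jQ_{m_j}(Z).
\end{equation}
\emph{(ii)} Fix a sector of $D_r$. Let $\alpha,\beta$ mark the degrees of
the vertices on its two sides, a variable being $0$ if its side has no
vertex. Let $x_1,\dots,x_n$ mark the degrees of its other vertices. The
generating function of the $D_r$-invariant admissible graphs is
\begin{equation}\label{e-dihedral}
P_a(\tilde x,\ii\alpha,-\ii\beta)\,
P_b(\tilde x,\ii\alpha,\ii\beta,-\ii)
\prod_jL_{m_j}(x,x,\alpha^2,\beta^2).
\end{equation}
For $\alpha=\beta=0$ this equals
$L_1(x)^{-1}L_a(x)L_{a+1}(x)L_b(x)^2\prod_jL_{m_j}(x,x)$.
\end{thm}

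\subsection{Earlier work}
Rubey and Westbury \cite{RW} used admissible matchings as a basis of the
invariant tensors of $Sp(2d)$, and deduced a cyclic sieving theorem. For
graphs, the corresponding basis is due to Jonsson and Welker \cite{JW}.
The number of graphs fixed by a \emph{single} symmetry is thus a character
value, and its factorization is an instance of the splitting studied by
Rains \cite{Rains}. Hence Theorem \ref{t-graphs}(i) is essentially known.
So is the factorization of $G_a$; see Baik and Rains \cite{BR1}.

For $r\ge2$ the group $D_r$ is not cyclic, and the character of a
permutation representation does not determine its number of fixed points.
The closest result to Theorem \ref{t-main} is that of Purbhoo
\cite{Purbhoo}. He used the Wronski map to count, by ribbon tableaux, the
rectangular standard tableaux fixed by evacuation and a power of
promotion. Our method is different, and allows arbitrary degrees. An
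extension of \eqref{e-classical} in another direction, to cylindric
tableaux, is in \cite{HKKO}.

Section 3 has precursors for $r=2$. Centrally symmetric admissible graphs
were related to determinantal ideals by Soll and Welker \cite{SW} and by
Rubey and Stump \cite{RS}. For $r=2$ and $d=1$, our model is essentially
that of the type $B$ cluster algebra in \cite{FZ}. The norm map in Lemma
\ref{l-norm} comes from Smith theory (see \cite{TV}). The lifting in Lemma
\ref{l-lift} imitates the deformation of orbits in \cite{BK}.

\subsection{Applications}
The bijection of Stanley and Sundaram sends admissible matchings to
oscillating tableaux of empty shape and height at most $d$ \cite{chen}. It
turns reflection into reversal and rotation into promotion \cite{PRW}.
This translates \eqref{e-main0} into the language of Theorem \ref{t-Xin}.

\begin{cor}
Formula \eqref{e-main0} counts the oscillating tableaux of length $rn$,
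height at most $d$, and any shape which, when followed by their reversal,
are fixed by the $2n$th power of promotion.
\end{cor}

Several cases have closed forms:
\begin{gather*}
\dsm^0_n(2,2)=\binom{2n+1}{n},\qquad
\dsm^2_n(2,2)=\frac1{n+2}\binom{2n+2}{n+1},\\
\dsm^0_n(3,2)=2^n\binom{n}{\lfloor n/2\rfloor},\qquad
\dsm^0_n(r,d)=(2d)^n\quad(r\ge2d).
\end{gather*}

Let $\mathrm{cr}(M)$ be the largest number of pairwise crossing chords of
$M$. Xin \cite{Xin} raised the question of its limit law under one mirror
symmetry, a case that can be extracted from \cite{BR2}. We can treat any
number of mirrors. Let $F_1$ be the GOE Tracy--Widom distribution function.

\begin{cor}
Fix $r$, and let $\kappa=2$ if $r$ is odd and $\kappa=4$ if $r$ is even.
Let $M$ be a uniformly random $D_r$-invariant matching on $N=2rn$ points,
none on a mirror. Then
\[
\lim_{n\to\infty}\Pr\left(
\frac{\mathrm{cr}(M)-\sqrt N}{2^{-1/3}r^{2/3}N^{1/6}}\le u\right)
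=F_1(u)^\kappa\,F_1(2^{2/3}u)^{\lceil r/2\rceil-1}.
\]
\end{cor}

\begin{proof}
Omit $T_b=1$ if $r$ is odd. Then \eqref{e-main0} is a product of series
$T_m(ct)$ with $c\in\{1,2\}$, and of one series $e^{-t}T_{2k+1}(t)$. By
the Robinson--Schensted correspondence, $T_m$ counts involutions with no
decreasing subsequence longer than $m$. Likewise $e^{-t}T_{2k+1}$ counts
fixed-point-free involutions with none longer than $2k$.

Comparing with $d=\infty$, we see that $\Pr(\mathrm{cr}(M)\le d)$ is the
probability that independent uniform involutions, one for each factor,
obey these bounds. Their sizes are random. For any $t>0$, the sizes are
distributed as independent variables
$\mathrm{Poi}(ct)+2\,\mathrm{Poi}(c^2t^2/2)$ conditioned to have sum $n$,
the first summand being absent in the fixed-point-free case.

Since $\sum c^2=2r$, we take $t=\sqrt{n/2r}$. The conditioning event then
has probability of order $n^{-1/2}$. By Chernoff's bound, each size is
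$c^2t^2+O(n^{3/5})$ with conditional probability tending to $1$.

For both kinds of involution of size $k$, the length $l$ of the longest
decreasing subsequence satisfies $(l-2\sqrt k)/k^{1/6}\Rightarrow F_1$
\cite{BR2}. For $d=\lfloor r(2t+ut^{1/3})\rfloor$ we have
$a,b=2t+ut^{1/3}+O(1)$ and $m_j=4t+2^{2/3}u(2t)^{1/3}+O(1)$. The
corollary follows.
\end{proof}

\section{A Basis of Rotation-Invariant Graphs}

\subsection{The basis theorem}
Let $N=rs$, and let $\zeta$ be a primitive $r$th root of unity. Equip
$V=\CC^{2d}$ with the standard symplectic form $\omega$. Let
$\sigma_r\in Sp(V)$ be diagonal, with eigenvalues
$-\zeta^{\pm1},\dots,-\zeta^{\pm d}$. Its eigenspaces $V_{-1}$, $V_1$,
$V_{-\zeta^{\pm j}}$ have dimensions $2a$, $2b$, $m_j$, so its centralizer is
\[
H=Sp(2a)\times Sp(2b)\times\prod_jGL(m_j).
\]
For $e\in V_1$ put $\tau_ev=\sigma_rv+\frac2r\omega(v,e)e$. This map is
symplectic and fixes $e$, and
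\begin{equation}\label{e-power}
\tau_e^kv=\sigma_r^kv+\tfrac{2k}r\,\omega(v,e)\,e\qquad(k\in\ZZ).
\end{equation}
For odd $r$ we have $e=0$ and $\sigma_r^r=-1$.

A \emph{configuration} is a vector $e\in V_1$ together with a sequence
$(v_i)_{i\in\ZZ}$ in $V$ such that $v_{i+s}=\tau_ev_i$. As free coordinates
we may take $e$ and one $v_i$ from each residue class modulo $s$. Let
$R_r$ be the ring of $H$-invariant polynomial functions of a configuration.

Call a $C_r$-orbit $o$ of chords \emph{special} if $r$ is even and $o$
consists of diameters. If $o$ contains $\{i,j\}$, with $0<j-i\le N/2$, put
\[
\xi_o=\begin{cases}\omega(v_i,e)&\text{if $o$ is special,}\\
\omega(v_i,v_j)&\text{otherwise.}\end{cases}
\]
This does not depend on the choice of $i,j$. For a $C_r$-invariant graph
$G$ with multiplicities $G(o)$, put $\xi^G=\prod_o\xi_o^{G(o)}$. Its degree
in $v_i$ is the degree of the vertex $i$.

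\begin{thm}\label{t-basis}
The $\xi^G$, for $G$ admissible and $C_r$-invariant, form a basis of $R_r$.
\end{thm}

We use two known results.

(A) \emph{Classical invariant theory} \cite{DP,GW}. The invariants of
$Sp(2m)$ on $s$ vectors form the coordinate ring of the alternating
$s\times s$ matrices of rank at most $2m$. Its $GL(s)$-character is $P_m$.
The invariants of $GL(m)$ on $s$ vectors and $s$ covectors form the
coordinate ring of the $s\times s$ matrices of rank at most $m$, which is
$\bigoplus_{\ell(\lambda)\le m}S_\lambda\otimes S_\lambda$. Over any
algebraically closed field, the ideals of these varieties are generated by
Pfaffians and by minors. Their Hilbert functions do not depend on the field.

(B) \emph{The theorem of Jonsson and Welker} \cite{JW}. The monomials of
the admissible graphs form a basis of $\CC[x_{ij}:1\le i<j\le N]$ modulo
the Pfaffians of order $2d+2$.

A function $x$ on chords will be viewed as an alternating form. Let $E$ be
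the $N$-dimensional space spanned by vectors $\varepsilon_i$, $i\in\ZZ$,
with $\varepsilon_{i+N}=-\varepsilon_i$. Let
$x_{ij}=x(\varepsilon_i,\varepsilon_j)$ be the value of $x$ on the chord
$\{i,j\}$ whenever $i<j<i+N$. The generator of $C_r$ is then induced by
$\varepsilon_i\mapsto\varepsilon_{i+s}$.

\begin{proof}[Proof of Theorem \ref{t-graphs}(i)]
Consider the map $\varepsilon_i\mapsto t_i\varepsilon_{i+s}$, where
$t_{i+s}=t_i$ and $t_i^r=z_i$. Its trace on the ring in (B) is the required
sum. Its eigenvalues are the $r$th roots of the $-z_i$, and the function
$f$ of this alphabet is $f_Z(-w^r)=\sum\hat c_kw^k$. Here
$\hat c_{rk}=(-1)^kc_k$, and $\hat c_k=0$ if $r\nmid k$. By (A) and
\eqref{e-classical}, the trace is $\det(\hat c_{i-i'}-\hat c_{i+i'})_d$.

This matrix splits into blocks according to $\pm i\bmod r$. The indices
$i=rk$ give $P_a(Z)$, and the indices $i=r(k-\frac12)$ give $L_{2b}(Z)$.
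In the block $i\equiv\pm j$, replace each $i\equiv-j$ by $-i$; this negates
a row and a column. The indices become $j+rk$ for $m_j$ consecutive values
of $k$, and the block gives $Q_{m_j}(Z)$.
\end{proof}

By (A), the Hilbert series of $R_r$ with respect to the degrees in
$v_1,\dots,v_s$ is $P_a(Z)P_b(Z,1)\prod_jQ_{m_j}(Z)$. This equals
\eqref{e-cyclic}. So Theorem \ref{t-basis} will follow from linear
independence.

\subsection{Initial ideals}
Keep $N$ fixed. Let $\Aff_r$ be the space of $C_r$-invariant functions on
chords. Its coordinate ring $S_r$ has one variable $x_o$ for each orbit.
A monomial is \emph{standard} if the union of its orbits is admissible.
The other monomials span a radical ideal $\cc_r$.

Give a chord $\{i,i+l\}$, and the variable of its orbit, the \emph{weight}
$l(N-l)$. Let $\ini(f)$ be the part of greatest weight of a polynomial $f$.
For an ideal $\pp$, let $\ini(\pp)$ be the span of the $\ini(f)$ with
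$f\in\pp$. For a closed cone $Y$, let $\ini(Y)$ be the initial ideal of its
vanishing ideal. Taking initial ideals preserves the Hilbert function of a
homogeneous ideal.

Suppose four points have consecutive gaps $g_1,\dots,g_4$. The weight of
their crossing pairing exceeds those of the other two by $2g_1g_3$ and
$2g_2g_4$. So the $(d+1)$-crossing is the unique heaviest term of a
Pfaffian of order $2d+2$ (compare \cite{CS}). Restricted to $\Aff_r$, these
heaviest terms generate an ideal with radical $\cc_r$.

Let $r$ be odd, and work over an algebraically closed field in which
$r\ne0$. Let $Y_r\subseteq\Aff_r$ be the set of points
$x_{ij}=\omega(v_i,v_j)$ given by configurations. For $\eta^r=-1$ and
$i,j\in[s]$, such a point satisfies
\begin{equation}\label{e-Fourier}
X_{ij}(\eta):=\frac1r\sum_{k=0}^{r-1}\eta^{-k}x_{i,j+ks}
=\omega(v_i,v_j^\eta)=\omega(v_i^{1/\eta},v_j^\eta),
\end{equation}
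where $v^\eta$ is the component of $v$ in $V_\eta$. The matrices $X(\eta)$
are linear coordinates on $\Aff_r$, subject only to
$X(1/\eta)=-X(\eta)^T$ and to $X(-1)$ being alternating. The rank of
$X(\eta)$ is the multiplicity of the eigenvalue $\eta$ of the rotation on
$E/\operatorname{rad}x$.

Hence $Y_r$ is the product of determinantal varieties defined by
$\rank X(\eta)\le\dim V_\eta$. It is stable under all rotations. By (A) and
\eqref{e-cyclic},
\begin{equation}\label{e-Hilbert}
\text{for odd $r$, the cone $Y_r$ and the ring $S_r/\cc_r$ have the same Hilbert function.}
\end{equation}

Now let $r>1$ be arbitrary. Write $r=r'q$, where $q>1$ is a power of a
prime $p\nmid r'$. We take $p=2$ if $r$ is even, so $r'$ is always odd. Let
$\OO$ be a complete discrete valuation ring of characteristic $0$ that
contains the $2r$th roots of unity and has residue field
$\FF=\overline{\FF}_p$. Let $\pi$ be a uniformizer and $\KK$ the field of
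fractions. We form $\sigma_{r'}$ with the root $\zeta^q$.

\begin{lem}\label{l-norm}
Let $Y\subseteq\Aff_{r'}(\FF)$ be a $C_r$-stable closed cone with
$\ini(Y)=\cc_{r'}$. Then $\ini(Y\cap\Aff_r)\subseteq\cc_r$.
\end{lem}

\begin{proof}
The standard monomials form a basis of $B=\FF[Y]$, permuted by the cyclic
$p$-group $\Gamma=C_r/C_{r'}$. In $B$, each nonstandard monomial is a
combination of lighter standard ones.

Let $\Gamma'$ be the subgroup of index $p$. The sums
$\sum_{g\in\Gamma/\Gamma'}gh$, for $h\in B^{\Gamma'}$, form an ideal
$\mathfrak t$ of $B^\Gamma$. In any element of $\mathfrak t$, the
coefficient of a $\Gamma$-fixed standard monomial is zero.

Put $\mathcal N(h)=\prod_{g\in\Gamma}gh$. The terms in the expansion of
$\mathcal N(h+h')$ are indexed by the subsets of $\Gamma$. Each nonempty
proper subset has stabilizer inside $\Gamma'$, so its orbit contributes an
element of $\mathfrak t$. Thus $\mathcal N:B\to B^\Gamma/\mathfrak t$ is a
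ring homomorphism. It kills the ideal $\mathfrak a$ generated by all
$gh-h$, and the zero set of $\mathfrak a$ is $Y\cap\Aff_r$.

Suppose that $f\in S_r$ vanishes on $Y\cap\Aff_r$ and $\ini(f)\notin\cc_r$.
Embed $S_r$ in $S_{r'}$ by choosing a $C_{r'}$-orbit in each $C_r$-orbit.
By the Nullstellensatz, and since $\cc_r$ is radical, we may replace $f$ by
a power and assume that its image lies in $\mathfrak a$. Write
$f=\sum f_MM$ in monomials. Then $\sum f_M^q\mathcal N(M)\in\mathfrak t$.

The monomials $\mathcal N(M)$ are distinct and $\Gamma$-fixed. Each has $q$
times the weight of $M$, and is standard exactly when $M$ is. Choose a
standard $M$ occurring in $\ini(f)$. The coefficient of $\mathcal N(M)$ in
our element of $\mathfrak t$ is then $f_M^q\ne0$, a contradiction.
\end{proof}

\begin{lem}\label{l-transfer}
Let $\pp$ be a homogeneous prime ideal of $S_r$ over $\OO$. Assume that
$\pp\cap\OO=0$ and that $\pp$ contains the Pfaffians of order $2d+2$,
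restricted to $\Aff_r$. Let $\pp_\KK$ and $\pp_\FF$ be the ideals it
generates over $\KK$ and $\FF$. Then $\ini(\pp_\KK)\subseteq\cc_r$ if and
only if $\ini(\pp_\FF)\subseteq\cc_r$.
\end{lem}

\begin{proof}
The graded ring $B=S_r/\pp$ is free over $\OO$, so its two fibres have the
same dimension $\delta$. Let $\Delta$ be the zero set of $\cc_r$, a union
of coordinate subspaces. Over either field, the Pfaffians force the zero
set of the initial ideal to lie in $\Delta$. The inclusion in question says
that it equals $\Delta$. So we may assume $\dim\Delta=\delta$.

Let $\mathcal Y$ be the spectrum of the $\OO$-subalgebra of $B[u]$
generated by $u$ and the $u^{\mathrm{wt}(o)}x_o$. This is a catenary domain
of dimension $\delta+2$, graded by powers of $u$, with $\OO$ in degree $0$.
By Krull's principal ideal theorem, all components of $\{u=0\}$ and of
$\{\pi=0\}$ have dimension $\delta+1$.

The Pfaffians show that $\{u=0\}$ lies in $\Delta_\OO$, which also has
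dimension $\delta+1$. So $\{u=0\}=\Delta'_\OO$ as a set, for a union
$\Delta'$ of $\delta$-dimensional coordinate subspaces. In particular
$\{u=\pi=0\}$ has dimension $\delta$, and no component of $\{\pi=0\}$ lies
in $\{u=0\}$.

Over both $\KK$ and $\FF$, the fibre of $\mathcal Y$ is therefore the
closure of its part $u\ne0$. As a set, it is the usual degeneration to the
initial ideal \cite[Theorem 15.17]{Eisenbud}. Hence both initial ideals
have zero set $\Delta'$, and both inclusions are equivalent to
$\Delta'=\Delta$.
\end{proof}

\subsection{Lifting to characteristic zero}

\begin{lem}\label{l-flag}
Let $W$ be a symplectic space over $\FF$. Suppose that $1+\nu\in Sp(W)$ and
$\nu^h=0$, where $h\ge3$. There is an isotropic subspace
$U\subseteq\ker\nu$ of dimension $\lceil\dim W/h\rceil$ such that
$\nu^{h-2}U^\perp\subseteq U$.
\end{lem}

\begin{proof}
Let $n_k$ be the number of Jordan blocks of size $k$. The adjoint of $\nu$
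is $-(1+\nu)^{-1}\nu$. So $(\ker\nu^k)^\perp=\im\nu^k$, and the form
$\omega(v,\nu^{h-2}v')$ on $\ker\nu^{h-1}$ is symmetric or skew-symmetric.
Its radical is $\ker\nu^{h-2}+\im\nu$, and its rank is $n_{h-1}$. Since
$\FF$ is algebraically closed, it vanishes on a subspace $W'$ of
codimension $\lceil n_{h-1}/2\rceil$ in $\ker\nu^{h-1}$ that contains the
radical.

Put $U_0=W'^\perp$. It lies in $\ker\nu\cap\im\nu^{h-2}$, so it is
isotropic. Also $\nu^{h-2}U_0^\perp\subseteq U_0$, and
\[
\dim U_0=n_h+\lceil n_{h-1}/2\rceil\le\lceil\dim W/h\rceil.
\]
The maximal isotropic subspaces of $\ker\nu$ have dimension
$n_1/2+n_2+\dots+n_h\ge\dim W/h$. Hence $U_0$ can be enlarged to the
required $U$.
\end{proof}

\begin{lem}\label{l-lift}
Let $x\in Y_{r'}(\FF)\cap\Aff_r$. There are $\tau\in Sp(2d,\OO)$ and
$v_i\in\OO^{2d}$, with $v_{i+s}=\tau v_i$, such that $\omega(v_i,v_j)$
reduces to $x_{ij}$ and $\tau$ is conjugate in $Sp(2d,\overline\KK)$ to
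some $\tau_e$.

If $r$ is even, we may instead make $\tau$ conjugate to an element
$\sigma'$ that does not depend on $x$, satisfies $(\sigma')^r=-1$, and has
centralizer $GL(a+b)\times\prod_jGL(m_j)$.
\end{lem}

\begin{proof}
The rotation $\varepsilon_i\mapsto\varepsilon_{i+s}$ induces a symplectic
map $\bar\tau$ of $E/\operatorname{rad}x$. Its $q$th power is
diagonalizable, with multiplicities at most those of $\sigma_{r'}$. After
adding an orthogonal summand, we may assume that they are equal. Then
$\bar\tau$ has the characteristic polynomial of the reduction of
$\sigma_r$. Moreover $(\bar\tau-\eta)^q=0$ on each generalized eigenspace
$W_\eta$.

It is enough to lift $\bar\tau$, since the images of
$\varepsilon_1,\dots,\varepsilon_s$ can be lifted arbitrarily. Similar
elements of $Sp(2d,\overline\KK)$ are conjugate, so only the Jordan form of
the lift matters. Recall that a block triangular matrix whose diagonal
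blocks have disjoint spectra is similar to its block diagonal part. Note
also that the $m_j$ differ by at most one, since $m_j$ counts the integers
in $[-d,d]$ congruent to $j$.

\emph{The case $\eta\ne-1$.} As $r'$ is odd, $W_\eta$ and $W_{1/\eta}$ are
isotropic and dual to each other. If $\nu^h=0$ on a space $W$, there is a
subspace of dimension $\lceil\dim W/h\rceil$ between $\im\nu^{h-1}$ and
$\ker\nu$. Apply this to $\nu=\bar\tau-\eta$ with $h=q,q-1,\dots,1$,
passing to the quotient each time. This makes $\bar\tau$ block triangular
on $W_\eta$, with $q$ scalar diagonal blocks whose sizes differ by at most
one.

These sizes are therefore the multiplicities in $\sigma_r$ of the $q$
numbers $-\zeta^i$ that reduce to $\eta$. Lift the diagonal blocks to these
scalars, and lift the entries above them arbitrarily. On $W_{1/\eta}$ use
the contragredient map.

\emph{The case $\eta=-1$.} The numbers $-\zeta^i$ that reduce to $-1$ are
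$-1$, also $1$ if $p=2$, and the pairs $-\zeta^{\pm j}$ with $r'\mid j$.
Apply Lemma \ref{l-flag} to $-\bar\tau$ with $h=q,q-2,\dots$ as long as
$h\ge3$, passing to $U^\perp/U$ each time.

The dimensions of the successive spaces $U$ are the $m_j$ with $r'\mid j$,
in decreasing order. Indeed, $2a\le m_j\le2a+2$, and for even $r$ also
$a+b\le m_j\le a+b+1$. So if $m$ is the largest $m_j$ not yet used, the
dimension of the current space lies in $(h(m-1),hm]$.

Thus $\bar\tau$ lies in a parabolic subgroup of $Sp(W_{-1})$ with Levi
factor $\prod_{r'\mid j}GL(m_j)\times Sp(2a+2b)$, and it acts as $-1$ on
the general linear blocks. Lift these blocks to the scalars $-\zeta^j$, and
lift the component in the unipotent radical arbitrarily. It remains to lift
the component $\bar\tau_0\in Sp(2a+2b)$. If $p$ is odd, then $b=0$ and
$\bar\tau_0=-1$, which we lift to $-1$.

If $p=2$, then $(\bar\tau_0-1)^2=0$. Choose a Lagrangian subspace between
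the image and the kernel of $\bar\tau_0-1$. Then
$\bar\tau_0=\left(\begin{smallmatrix}1&\bar B\\0&1\end{smallmatrix}\right)$
with $\bar B$ symmetric. Over $\FF$, a symmetric bilinear form is an
orthogonal sum of a zero form, hyperbolic planes, and at most one of the
forms $(1)$ and $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$.
We have $b\in\{a,a+1\}$. So in a suitable basis the upper left $a\times a$
block of $\bar B$ is zero, and the lower right $b\times b$ block has at
most one nonzero entry. Lift $\bar B$ to a symmetric matrix $B$ with the
same zero entries, and put
\[
\tau_0=\begin{pmatrix}J&JB\\0&J\end{pmatrix},\qquad
J=\mathrm{diag}(\underbrace{-1,\dots,-1}_a,\underbrace{1,\dots,1}_b).
\]
This matrix is symplectic. The only nonzero block of $\tau_0^2-1$ is
$B+JBJ$, which has rank at most one and image fixed by $J$. So $\tau_0$ has
at most one nontrivial Jordan block, of size $2$ and eigenvalue $1$. The
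whole lift now has the Jordan form of some $\tau_e$.

For the last assertion, observe that exactly $q$ roots of $\lambda^r=-1$
reduce to each $\eta$, and that none of them is $\pm1$. Use these roots as
the diagonal scalars, assigned in a fixed way with inverse scalars on dual
blocks. For $\eta=-1$, the Lagrangian subspace provides one more block, of
size $a+b$.
\end{proof}

\subsection{Proof of Theorem \ref{t-basis}}
All our polynomials are defined over a cyclotomic field, so we may pass
freely between $\CC$ and $\overline\KK$. We first prove by induction that,
for odd $r$ and any choice of $\zeta$,
\begin{equation}\label{e-odd}
\ini(Y_r)=\cc_r\quad\text{in characteristic }0.
\end{equation}
For $r=1$ the Pfaffians give $\cc_1\subseteq\ini(Y_1)$, and
\eqref{e-Hilbert} gives equality.

Let $r=r'q$ be as above, of either parity, and assume \eqref{e-odd} for
$r'$. The ideal of $Y_{r'}$ over $\OO$ contains the minors and Pfaffians
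that define $Y_{r'}(\FF)$. Since $\cc_{r'}$ is radical, Lemma
\ref{l-transfer}, applied with $r'$ in place of $r$, gives
$\ini(Y_{r'}(\FF))\subseteq\cc_{r'}$. Equality holds by \eqref{e-Hilbert}.
Lemma \ref{l-norm} now yields
\begin{equation}\label{e-key}
\ini(\bar Y)\subseteq\cc_r,\qquad\text{where }\bar Y=Y_{r'}(\FF)\cap\Aff_r.
\end{equation}

Suppose $r$ is odd, and let $\pp$ be the ideal of $Y_r$ over $\OO$. By
Lemma \ref{l-lift}, $\pp_\FF$ vanishes on $\bar Y$, so
$\ini(\pp_\FF)\subseteq\cc_r$. Lemma \ref{l-transfer} and \eqref{e-Hilbert}
give \eqref{e-odd}. In particular, the $\xi^G$ are independent.

Suppose $r$ is even and $\sum f_G\xi^G=0$ is a nontrivial relation. We may
assume that the $f_G$ lie in $\OO$ and are not all divisible by $\pi$. Take
$x\in\bar Y$, and evaluate the relation at the configuration supplied by
Lemma \ref{l-lift}. If $o$ is not special, then $\xi_o$ reduces to $x_o$.
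Since $\sigma_r^{r/2}$ is a symplectic involution, we have
$\omega(v,\sigma_r^{r/2}v)=0$. So for special $o$, equation \eqref{e-power}
gives $\xi_o^2=\omega(v_i,v_{i+N/2})$, which reduces to $x_o$.

All the $\xi_o$ are thus integral over $\OO$. Reduce the relation to $\FF$,
which has characteristic $2$, and square it. We obtain
\[
\sum_G\bar f_G^{\,2}\prod_{o\text{ special}}x_o^{G(o)}
\prod_{o\text{ not special}}x_o^{2G(o)}=0\qquad(x\in\bar Y).
\]
The left side is a nonzero combination of distinct standard monomials. This
contradicts \eqref{e-key}. \qed

\section{Two Formulas for Symmetric Matchings}

\subsection{The trace of a reflection}
We now prove \eqref{e-dihedral}. Let $D_r$ be generated by $C_r$ and the
reflection $i\mapsto c-i$, so that $s=2n+\epsilon$. Define
$\theta\in GL(V)$ to be multiplication by $\ii$ on $V_{\pm1}$, and to
exchange a pair of dual bases of $V_\eta$ and $V_{1/\eta}$ for
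$\eta\ne\pm1$. Then $\omega(\theta v,\theta v')=-\omega(v,v')$ and
$\theta\sigma_r^{-1}=\sigma_r\theta$. Given a configuration, put
\[
v'_i=\theta v_{c-i},\qquad e'=-\theta e.
\]
By \eqref{e-power} we have $\theta\tau_e^{-1}=\tau_{e'}\theta$, so this is
again a configuration. Moreover,
\[
\omega(v'_i,v'_j)=\omega(v_{c-j},v_{c-i}),\qquad
\omega(v'_i,e')=\omega(v_{c-i},e).
\]
Hence this substitution permutes the basis $\xi^G$ exactly as the
reflection permutes the graphs.

We compute its trace in suitable coordinates. For each of the $n$ pairs of
residue classes modulo $s$ exchanged by the reflection, choose
representatives $i$ and $i^*=c-i$, and put $k_i=k_{i^*}=0$. Each fixed
class has a representative $i=i^*$ with $c-i=i+k_is$ and $k_i\in\{0,1\}$.
The two values of $k_i$ correspond to the two sides of a sector.

Compose the substitution with a scaling of each $v_i$ by $t_i$. Take
$t_i=t_{i^*}=\sqrt{x_l}$ on the $l$th pair. On a fixed class take
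$t_i=\alpha$ if $k_i=0$ and $t_i=\beta$ if $k_i=1$. By Theorem
\ref{t-basis}, the trace on $R_r$ is the required generating function.

By \eqref{e-power}, the composite is
\[
v_i\mapsto t_i\,\theta\sigma_r^{k_i}v_{i^*},\qquad e\mapsto-\ii e,
\]
apart from terms that raise the degree in $e$. Those terms do not affect
the trace. The displayed map acts separately on the tensor factors of $R_r$
belonging to the factors of $H$.

On the components in $V_{-1}$, it is a linear change of the vectors with
eigenvalues $\tilde x,\ii\alpha,-\ii\beta$. On the components in $V_1$,
together with $e$, the eigenvalues are $\tilde x,\ii\alpha,\ii\beta,-\ii$.
By (A), these give the first two factors of \eqref{e-dihedral}.

For $\eta=-\zeta^j$, the generators $X_{il}=\omega(v_i^{1/\eta},v_l^\eta)$
are sent to $t_it_l\eta^{k_i-k_l}X_{l^*i^*}$. This has the form
$X\mapsto AX^TB^T$, where $AB$ is diagonal with entries $t_it_{i^*}$.
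Transposition acts on $S_\lambda\otimes S_\lambda$ by exchanging the
factors. There is no sign, because it fixes the highest weight vector,
which is a product of principal minors. The trace is therefore
\[
\sum_{\ell(\lambda)\le m_j}s_\lambda(AB)=L_{m_j}(x,x,\alpha^2,\beta^2).
\]
This proves \eqref{e-dihedral}.

\subsection{Proof of Theorem \ref{t-main}}
It remains to evaluate the first two factors of \eqref{e-dihedral}. In this
subsection $L_m$ and $c_k$ refer to the alphabet $x$.

\begin{lem}\label{l-Hankel}
Modulo $\alpha^2$ and $\beta^2$, for all $m\ge0$,
\begin{align}
L_1\,P_m(\tilde x,\ii\alpha,-\ii\beta)&\equiv L_mL_{m+1}+\alpha\beta L_{m-1}L_{m+2},\label{e-H1}\\
P_m(\tilde x,\ii\alpha,\ii\beta,-\ii)&\equiv L_m^2+(\alpha+\beta)L_{m-1}L_{m+1}.\label{e-H2}
\end{align}
Also $\det(c_{i-j}+c_{i-j-1})_m=L_mL_{m+1}/L_1$.
\end{lem}

\begin{proof}
The case $m=0$ is clear, so let $m\ge1$. Put $y=w+w^{-1}$, and let $\ct$
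denote the constant term in $w$. The \emph{Hankel determinant} of order $k$
of a weight $\phi(w)$ is $\det(\ct y^{i+j}\phi)_{0\le i,j<k}$. It is
unchanged when the powers of $y$ in the rows and columns are replaced by
monic polynomials of the same degrees. Use the polynomials
\[
\frac{w^{i+1/2}+w^{-i-1/2}}{w^{1/2}+w^{-1/2}}\qquad\text{and}\qquad
U_i=\frac{w^{i+1}-w^{-i-1}}{w-w^{-1}}.
\]
Then \eqref{e-classical} shows that $L_{2k}(Z)$ and $P_k(Z)$ are the Hankel
determinants of
\begin{equation}\label{e-weights}
\tfrac12(w^{1/2}+w^{-1/2})^2f_Z\qquad\text{and}\qquad
-\tfrac12(w-w^{-1})^2f_Z.
\end{equation}
Write $A_k=L_{2k}$ and $B_k=L_{2k+1}/L_1$ for their values at $Z=x$.

Let $\mu_k(Z)$ be the moments of the second weight. Let $[K,K']$ denote the
minor of $(\mu_{i+j}(Z))$ with rows $K$ and columns $K'$, and take
\[
K=\{0,\dots,m-1\},\qquad K'=\{0,\dots,m-2,m\}.
\]
A new letter $z$ multiplies the weight by $1+zy+O(z^2)$. The Vandermonde
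determinant times $y_1+\dots+y_m$ is the alternant with exponents $K'$. So
Andr\'eief's identity gives
\[
P_m(Z,z,z')\equiv[K,K]+(z+z')[K,K']+zz'[K',K']\pmod{z^2,z'^2}.
\]

First take $Z=\tilde x$, with moments $\mu_k$. Here $f_Z(w)=f_x(-w^2)$, so
the odd moments vanish. With $v=-w^2$ we have $y^2=2-v-v^{-1}$ and
$-(w-w^{-1})^2=2+v+v^{-1}$. By \eqref{e-weights},
\[
\det(\mu_{2i+2j})_{0\le i,j<k}=A_k,\qquad
\det(\mu_{2i+2j+2})_{0\le i,j<k}=B_k.
\]
Sorting indices by parity gives
$[K,K]=A_{\lceil m/2\rceil}B_{\lfloor m/2\rfloor}$ and $[K,K']=0$. It also
gives $[K',K']=A_{k+1}B_{k-1}$ for $m=2k$, and $[K',K']=A_kB_{k+1}$ for
$m=2k+1$. This proves \eqref{e-H1}.

Next take $Z=(\tilde x,z)$, with moments $\mu'_k$. The weight is multiplied
by $(1+z^2-zy)^{-1}=\sum z^kU_k$. The coefficient of each monomial in $x$
in $\mu'_k$ is a polynomial in $z$, so we may set $z=-\ii$. This gives
\[
\mu'_{k+1}=-\ii\mu_k,\qquad \mu'_0=\sum_{k\ge0}(c_k+c_{k+1})=L_1^2.
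\]
Apart from the corner $\mu_0'$, an entry $\mu'_{i+j}$ vanishes unless $i$
and $j$ have opposite parity. The numbers of even and odd elements of $K'$
differ by $2$ if $m$ is even, and the odd elements are in the majority if
$m$ is odd. In both cases $[K',K']=0$. The other two minors are block
triangular, and up to powers of $\ii$ they are as follows:
\[
\begin{array}{c||c|c}
 &[K,K]&[K,K']\\\hline
m=2k&A_k^2&L_1^2B_kB_{k-1}\\
m=2k+1&L_1^2B_k^2&A_kA_{k+1}
\end{array}
\]
These are $L_m^2$ and $L_{m-1}L_{m+1}$. The constants are fixed by setting
$x=0$, since $P_m(\ii\alpha,-\ii)=1/(1-\alpha)$. This proves \eqref{e-H2}.

Finally,
\[
c_{i-j}+c_{i-j-1}=\ct\ w^{(m+1)/2-i}\cdot w^{j-m/2}\cdot(w^{1/2}+w^{-1/2})f_x.
\]
Replace the row monomials, and all column monomials but the last, by their
symmetric and antisymmetric combinations under $w\mapsto w^{-1}$. The
matrix becomes block triangular. Up to constants, its diagonal blocks give
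the Hankel determinants of the weights \eqref{e-weights}, of orders
$\lceil m/2\rceil$ and $\lfloor m/2\rfloor$. Setting $x=0$ shows that the
determinant is exactly $A_{\lceil m/2\rceil}B_{\lfloor m/2\rfloor}$.
\end{proof}

The lemma gives the last assertion of Theorem \ref{t-graphs}. To count
matchings, take the coefficient of $1$, $\alpha$, or $\alpha\beta$ in
\eqref{e-dihedral}, according as $\epsilon=0$, $1$, or $2$. Then apply the
exponential specialization $g\mapsto\sum_n[x_1\cdots x_n]g\cdot t^n/n!$.
This ring homomorphism sends $c_k$ to $I_k$, $L_m(x)$ to $T_m(t)$, and
$L_m(x,x)$ to $T_m(2t)$. Theorem \ref{t-main} follows. \qed

\subsection{Counting diameters}

\begin{proof}[Proof of Theorem \ref{t-diam}]
Take $\sigma'$ from Lemma \ref{l-lift}, with centralizer $H'$. Let
$W=V_\eta$ be an eigenspace of $\sigma'$ belonging to the factor $GL(a+b)$.
Let $Y'\subseteq\Aff_r$ be the closure of the set of points
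$x_{ij}=\omega(v_i,v_j)$ with $v_{i+s}=\sigma'v_i$. By \eqref{e-key} and
Lemmas \ref{l-lift} and \ref{l-transfer}, we have $\ini(Y')\subseteq\cc_r$.

Consider an admissible $C_r$-invariant matching whose diameters pass
through the classes $K\subseteq[s]$, where $|K|=k$. Let $M$ be the monomial
of its other orbits. Then $M\bigwedge_{i\in K}v_i^\eta$ is a multilinear
$H'$-equivariant map $V^s\to\Lambda^kW$. We claim that these maps are
independent.

Suppose $\sum f_{M,K}\,M\bigwedge_{i\in K}v_i^\eta=0$, and choose a nonzero
term $(M_0,K_0)$ with $M_0$ of greatest weight. Pair the relation with
$\bigwedge_{i\in K_0}v_i$. By \eqref{e-Fourier}, which also holds here, the
polynomial
\[
g=\sum f_{M,K}\,M\det X(\eta)_{K_0,K}
\]
vanishes on $Y'$. Diameters are the heaviest chords, and the variable
$x_{i,i+N/2}$ occurs in the entry $X_{ii}(\eta)$ and in no other. So
$\ini(g)$ is a nonzero multiple of
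$\prod_{i\in K_0}x_{i,i+N/2}\sum f_{M,K_0}M$, summed over the $M$ of the
same weight as $M_0$. These monomials are standard, contradicting
$\ini(Y')\subseteq\cc_r$.

Thus the number of matchings with $k$ orbits of diameters is at most the
multiplicity of $\Lambda^kW$ in $V^{\otimes s}$. By Weyl's integration
formula and Andr\'eief's identity, the generating function of these
multiplicities is a product of Toeplitz determinants. The symbol is
$(1+\gamma w)e^{t(w+1/w)}$ for $GL(a+b)$, and $e^{t(w+1/w)}$ for each
$GL(m_j)$. This is the product in the theorem.

At $\gamma=1$ its first factor is $G_{a+b}=e^{-t}T_{2a+1}T_{2b}$, because
$b\in\{a,a+1\}$. The product is then the exponential specialization of
\eqref{e-cyclic}, which counts all the matchings in question. Hence every
one of the inequalities is an equality.
\end{proof}

Our proofs are not bijective. Formula \eqref{e-main0} suggests that a
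$D_r$-invariant matching splits into a tuple of involutions whose longest
decreasing subsequences determine its crossing number. Is there an explicit
insertion algorithm that does this?

\end{document}
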